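# A Fee and a Bet: A Short Proof of "Buying Private Data without Verification"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Ligett, Roth and Schoenebeck showed that a jointly differentially private survey can be accurate in equilibrium even when the answers cannot be verified. We give a short, self-contained proof for the same mechanism, with the same hypotheses and constants. Their shifted and rescaled Brier score equals a flat fee plus a bet, and the two possible reports take opposite sides of that bet. One estimate therefore rules out both lying and abstaining, and also bounds the budget. The proof further shows that their vanishing-budget theorem holds already in their basic cost model.

## 1. Previous work and what is new

The main theorem of Ghosh, Ligett, Roth and Schoenebeck [1, Theorem 3.2] combines peer prediction [2] with Laplace noise [3]. It says that all agents below a cost threshold report truthfully in equilibrium, and that the resulting estimate is accurate. Three companion results establish joint differential privacy (Theorem 3.1), smaller payments under the cost assumption of Chen et al. [4] (Theorem 3.3), and a total budget of $O(1/n)$ under that assumption (Theorem 3.4).

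The proof in [1] first develops the properties of a three-parameter Brier score (Proposition 3.1). It then calibrates the score through two symmetry identities, four evaluations and three Lipschitz estimates (Proposition 3.2), treating truth and lying separately. The companion results also invoke the billboard lemma [5] and a lemma of [4]. I know of no simpler published proof. The extensions to regression [6, 7, 8] retain a rescaled Brier score and obtain approximate equilibria.

**What is new.**

1. We write the payment in a form in which *the payments for the two reports sum to a constant*. Both propositions of [1], and the separate analysis of lying, then become unnecessary. The proof in Section 3 uses no outside result.
2. One more inequality gives Theorems 3.3 and 3.4 of [1], with payments four times smaller and in both cost models of [1] (Section 4).

The comparison with the all-truthful run and the accuracy argument follow [1]. The privacy argument is the usual Laplace and billboard argument [3, 5], written out. Describing binary peer prediction by affine payments and a break-even point is also familiar [9, 10].

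The appendix supplies best responses for the high-cost agents, whose behavior [1] leaves unspecified. It is an addition to their theorem and is not used in the proof.

## 2. The theorem

### Model

There are $n\ge2$ agents. Agent $i$ has a type $t_i=(b_i,c_i)$, consisting of a bit and a cost coefficient $c_i\ge0$. The common prior is symmetric in the agents, and both bit values have positive probability. Given $b_i$, the other agents' types are independent of $c_i$.

Each agent takes an action $a_i\in\{0,1,\bot\}$, where $\bot$ means abstaining. The mechanism publishes an estimate $\tilde p$ and pays agent $i$ an amount $\pi_i$. Everyone other than $i$ jointly sees
$$Y_i=(\tilde p,\pi_{-i}).$$
The mechanism is *$\varepsilon$-jointly differentially private* if, for every $i$, changing $a_i$ multiplies the probability of any event about $Y_i$ by at most $e^\varepsilon$.

In such a mechanism, agent $i$ bears a privacy cost $v_i$ with
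$$0\le v_i\le\varepsilon c_i,$$
and she maximizes $\mathbb E[\pi_i-v_i\mid t_i]$. Both bounds on $v_i$ are used in [1]. We allow $v_i$ to be any measurable function of $t_i$, $Y_i$ and the actions.

Fix $\varepsilon>0$, $\alpha\ge0$ and $\delta\in(0,1)$. Let $\tau\ge0$ be a threshold for which the indicators $h_j=\mathbf 1[c_j>\tau]$ satisfy
$$
\mathbb E[h_j\mid b_i]\le\alpha\quad(j\ne i),
\qquad
\Pr\Big[\sum_j h_j>\alpha n\Big]\le\frac\delta2 .
\tag{1}
$$
The threshold $\tau_{\alpha,\delta/2}$ of [1] is the least such number. In a *threshold profile*, every agent with $c_i\le\tau$ reports $b_i$. Types with $c_i>\tau$ may act arbitrarily, and may randomize.

### Mechanism

Write $[y]$ for the point of $[0,1]$ nearest to $y$. This map is 1-Lipschitz. Let $z_j=\mathbf 1[a_j=1]$, and let $L$ be independent noise with density $f(y)=\frac\varepsilon2e^{-\varepsilon|y|}$. The mechanism computes
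$$
Z=\sum_j z_j+L,\qquad
\tilde p=\Big[\frac Zn\Big],\qquad
X_i=\Big[\frac{Z-z_i}{n-1}\Big].
$$
Note that $X_i$ does not depend on $a_i$. Let $X_i^*$ be its value, with the same noise, when everyone reports truthfully. For $r\in\{0,1\}$ put
$$
p_r=\mathbb E[X_i^*\mid b_i=r],\qquad
m=\frac{p_0+p_1}2,\qquad
\Delta=|p_1-p_0|.
$$
As in [1], assume $\alpha<\Delta/2$. Define signs $s_0=-s_1$ by $p_r=m+s_r\Delta/2$.

Fix $\beta\ge0$. An abstainer is paid nothing. An agent who reports $r$ is paid
$$
\boxed{\ \pi_i(r)=\frac\beta2+\beta\,\frac{s_r\,(X_i-m)}{\Delta-2\alpha}\ }
\tag{2}
$$
This is a fee of $\beta/2$ plus a bet that $X_i$ falls on the same side of $m$ as $p_r$. In particular,
$$
\pi_i(0)+\pi_i(1)=\beta. \tag{3}
$$

**This is the mechanism of [1].** There the payment is written as $\rho\,(B(X_i-c,\,p_r-c)-d)$, where $B(p,q)=1-2(p-2pq+q^2)$ and
$$
c=m-\tfrac12,\qquad d=\tfrac12-\tfrac32\Delta^2+2\alpha\Delta,\qquad
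\rho=\frac{\beta}{2\Delta(\Delta-2\alpha)}.
$$
Put $u=X_i-m$ and $w=s_r\Delta/2$ in the identity $B(\frac12+u,\frac12+w)=\frac12+4uw-2w^2$. This gives $B-d=\Delta(\Delta-2\alpha)+2\Delta s_r(X_i-m)$, and multiplying by $\rho$ gives (2).

### Statement

**Theorem 1.** *Let $\beta=\varepsilon\tau$.*

**(a)** *The mechanism is $\varepsilon$-jointly differentially private.*

*In every threshold profile:*

**(b)** *For each agent with $c_i\le\tau$, reporting truthfully is a best response and has nonnegative expected utility.*

**(c)** *With probability at least $1-\delta$,*
$$\Big|\tilde p-\frac1n\sum_j b_j\Big|\le\alpha+\frac{\ln(2/\delta)}{\varepsilon n}.$$

**(d)** *The expected total payment is at most $n\beta\Delta/(\Delta-2\alpha)$.*

Parts (b) and (c), applied to symmetric profiles, are the main theorem of [1]. Its equilibrium claim is exactly the best-response claim in (b), since it lets the strategy be arbitrary above the threshold. The term $\ln(\delta/2)$ printed in [1] is a sign misprint for $\ln(2/\delta)$.

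## 3. The proof

**Privacy.** With the other agents' actions fixed, $Y_i$ is a function of $Z$ alone. Changing $a_i$ shifts $Z$ by at most 1, which multiplies its density by at most $e^\varepsilon$. This proves (a).

For the rest, all we use about a threshold profile is that $|z_j-b_j|\le h_j$ for every $j$.

**Incentives and budget.** Condition on agent $i$'s type, and let $r=b_i$. Given $b_i$, her cost coefficient says nothing about the other agents. Hence $\mathbb E X_i^*=p_r$, and by (1),
$$
|\mathbb E X_i-p_r|\le\mathbb E|X_i-X_i^*|\le\frac1{n-1}\sum_{j\ne i}\mathbb E h_j\le\alpha .
$$
Thus $s_r(\mathbb E X_i-m)$ lies within $\alpha$ of $\Delta/2$. Substituting in (2) gives
$$
\beta\ \le\ \mathbb E\,\pi_i(b_i)\ \le\ \frac{\beta\Delta}{\Delta-2\alpha}. \tag{4}
$$
So in expectation the truth pays at least $\beta$. By (3), a lie pays at most $0$, and abstaining pays $0$.

If $c_i\le\tau$, her privacy cost lies in $[0,\beta]$. The truth therefore has utility at least $0$, and both alternatives have utility at most $0$. This proves (b). The upper bound in (4) bounds the expected payment for every type and every action, which proves (d).

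**Accuracy.** The true average lies in $[0,1]$, so
$$
\Big|\tilde p-\frac1n\sum_j b_j\Big|\le\frac1n\sum_j h_j+\frac{|L|}n .
$$
By (1), the first term exceeds $\alpha$ with probability at most $\delta/2$. Since $\Pr[|L|>y]=e^{-\varepsilon y}$, the second exceeds $\ln(2/\delta)/(\varepsilon n)$ with probability $\delta/2$. This proves (c). ∎

## 4. The vanishing budget

The value of $\beta$ was used only in (b). Parts (a), (c), (d) and inequality (4) hold for every $\beta\ge0$, whatever the privacy costs are.

**Theorem 2.** *Suppose instead that $|v_i|\le\varepsilon c_i$, and that $v_i$ depends on agent $i$'s own action only through $Y_i$. Let $\beta\ge\varepsilon^2\tau$. Then in every threshold profile, reporting truthfully is a best response for each agent with $c_i\le\tau$.*

*Proof.* Fix $t_i$ and the other agents' actions. Then $v_i$ is a function of $Z$, bounded in absolute value by $\varepsilon\tau$. Changing $a_i$ shifts $Z$ by $0$ or $\pm1$, so it changes $\mathbb E v_i$ by at most
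$$
\varepsilon\tau\int|f(y)-f(y-1)|\,dy\ \le\ \varepsilon\tau\int|f'(y)|\,dy\ =\ \varepsilon^2\tau\ \le\ \beta .
$$
The bound survives averaging over the other agents' actions. By (3) and (4), any deviation loses at least $\beta$ in expected payment. ∎

Multiplying a bound on utility by a statistical distance in this way is an idea from [11] and [4]; see also [1, Remark 3.2].

Theorem 2 covers both cost models of [1].

- **The model of Chen et al.** Here $v_i$ is a function of the true type, the other reports and $Y_i$. Its absolute value is at most $c_i$ times a log-likelihood ratio, and that ratio is at most $\varepsilon$ by (a). We recover [1, Theorem 3.3], with $\varepsilon^2\tau$ sufficing in place of $4\varepsilon^2\tau$.
- **The basic model.** In [1] the cost is a function $v_i(M,\tilde p,\pi_{-i})\in[0,\varepsilon c_i]$ of the mechanism $M$ and its output, and abstainers bear it too. So quadratic payments suffice without the additional assumption.

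As in [1, Theorem 3.3], participation is here compared with abstention, and nonnegative utility is not asserted.

With $\beta=4\varepsilon^2\tau$ and $\varepsilon=\ln(1/\delta)/(\alpha n)$, part (d) is the bound of [1, Theorem 3.4]. For $\alpha>0$ we may instead take $\beta=\varepsilon^2\tau$ and $\varepsilon=\ln(2/\delta)/(\alpha n)$. The error is then at most $2\alpha$ with probability at least $1-\delta$, and the expected total payment is at most
$$
\frac{\tau\ln^2(2/\delta)}{\alpha^2 n}\cdot\frac{\Delta}{\Delta-2\alpha}.
$$
For fixed $\alpha$ and $\delta$, this is $O(1/n)$ as long as $\tau$ and $1/(\Delta-2\alpha)$ stay bounded.

**Remark (nonnegative payments).** The model of [1] calls for nonnegative payments, but their rule (2) can be negative. To repair this, raise the fee from $\beta/2$ to $\beta/(\Delta-2\alpha)$. Every payment is then nonnegative, since $|X_i-m|\le1$. The advantage of truth over lying is unchanged, and its advantage over abstaining grows. Both theorems remain valid, with the bound in (d) increased by at most $n\beta/(\Delta-2\alpha)$.

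## Appendix. Best responses above the threshold

One may ask that the high-cost types also best respond, a question not addressed in [1]. Because our theorems hold in *every* threshold profile, a standard existence and purification argument (compare [12]) settles it.

**Proposition 3.** *In the setting of Theorem 1 or 2, there is a threshold profile in which every type best responds. It can be taken symmetric if the cost functions are invariant under relabeling the agents. It can also be taken pure if the cost distribution has no atoms above $\tau$.*

We use the Kakutani–Fan–Glicksberg theorem [13]: a correspondence from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point if it has a closed graph and nonempty convex values.

*Proof.* Let $\mu$ be the law of one type, and let $D_r$ be the law of $c_i$ given $b_i=r$. By assumption, $c_j$ has law $D_{b_j}$ given all the bits and all the other costs. The costs are therefore independent given the bits.

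Let $\Sigma$ be the set of threshold strategies, viewed as maps from types to probability vectors on the three actions. It is closed, bounded and convex in $L^2(\mu;\mathbb R^3)$, hence weakly compact. For a profile in $\Sigma^n$, put
$$q_j(a\mid r)=\int\sigma_j(a\mid r,c)\,dD_r(c).$$
Let $u_i(t_i,a_1,\dots,a_n)$ be agent $i$'s utility averaged over $L$. Its absolute value is at most a constant times $1+c_i$. Her expected utility from action $a_i$ is
$$
U_i(t_i,a_i)=\sum_{b_{-i},\,a_{-i}}\Pr[b_{-i}\mid b_i]\;u_i(t_i,a_1,\dots,a_n)\prod_{j\ne i}q_j(a_j\mid b_j).
$$
Consequently
$$
W_i=\int\sum_a\sigma_i(a\mid t_i)\,\frac{U_i(t_i,a)}{1+c_i}\,d\mu(t_i)
$$
is a finite sum of products of bounded linear functionals, one for each agent's strategy. It is weakly continuous on $\Sigma^n$ and affine in $\sigma_i$.

The correspondence sending a profile to $\prod_i\arg\max_{\sigma_i\in\Sigma}W_i$ thus has a closed graph and nonempty convex values, so it has a fixed point. In the symmetric case, use $\sigma\mapsto\arg\max W_1(\cdot,\sigma,\dots,\sigma)$ on $\Sigma$ instead.

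At the fixed point, almost every high-cost type plays only maximizers of $U_i(t_i,\cdot)$. Otherwise, switching these types to their first maximizer would increase $W_i$. Make that switch on the remaining null set. The low-cost types best respond by Theorem 1 or 2.

Finally, suppose there are no atoms above $\tau$. Partition agent $i$'s high-cost types into finitely many cells $C$, according to their bit and their set of best responses. Split each cell into parts of measure $\int_C\sigma_i(a\mid t)\,d\mu(t)$, one for each best response $a$, and play $a$ on its part. This preserves every $q_j$, and hence every $U_i$. In the symmetric case, use the same split for all agents. ∎

Symmetry can fail without a condition on the cost functions. Take $\beta>0$, unbounded costs independent of the bits, $v_1=0$ and $v_2=\varepsilon c_2\tilde p$. In any threshold profile, agent 1 strictly prefers the truth at every type, by (3) and (4). For agent 2, reporting 1 rather than abstaining raises $\mathbb E\tilde p$ by a positive amount independent of $c_2$. Since payments are bounded, she does not report 1 when $c_2$ is large. So the symmetric equilibrium claim of [1] must in general be read as in Theorem 1(b).
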